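\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Uniform estimates for harmonic maps on generalized neck domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a pointwise gradient bound for harmonic maps whose energy is small outside finitely many disks. The constant is independent of the number, the size and the position of the disks. Consequently, Yin's estimate on generalized neck domains holds uniformly, with a constant polynomial in the number of bubbles. We show that at least linear growth is unavoidable, that the growth is exactly linear for collinear bubbles, and that there is no growth for homogeneous targets. As an application, sets of small Hausdorff dimension are removable for conformal harmonic maps of finite energy.
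\end{abstract}

\maketitle

\section{Introduction}

Fix a closed Riemannian submanifold $N$ of $\Real^n$. We write $B$ for the unit disk of $\C$ and $B_r$ for $B(0,r)$. A sequence of harmonic maps $u_i:B\to N$ with bounded energy may concentrate at the origin and split off a tree of bubbles \cite{SU,DT,Par}. Suppose that $l$ bubbles, with centers $x_i^{(j)}$ and scales $\lambda_i^{(j)}$, sit directly on top of the weak limit. They are joined to it by the {\it generalized neck domain}
\[
\Omega_i(\delta)=B_\delta\setminus\bigcup_{j=1}^l \bar B(x_i^{(j)},\delta^{-1}\lambda_i^{(j)}),
\]
which is made of annular necks and ghost bubbles. By the energy identity, the energy on $\Omega_i(\delta)$ tends to zero as $i\to\infty$ and then $\delta\to0$.

For $l=1$, the decay of $\nabla u_i$ along the neck goes back to \cite{QT,LW}, and the sharp rate is in \cite{Y1}. The general case is due to Yin.

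\begin{thm}[Theorem 1.2 of \cite{Y2}]\label{thm:yin}
For small $\delta$ there is a constant $C$, depending on the sequence, such that
\[
\abs{\nabla u_i}_{\tilde g_i}\le C\quad\text{on }\Omega_i(\delta),\qquad
\tilde g_i=\Big(1+\sum_{j=1}^l\frac{(\lambda_i^{(j)})^2}{|z-x_i^{(j)}|^4}\Big)\abs{dz}^2 .
\]
\end{thm}

Yin's proof uses a compactness argument on each ghost bubble. It gives no control of $C$ when the bubble tree degenerates or when $l$ grows (see Remark 1.3 of \cite{Y2}). The later neck estimates in \cite{DGR,HL,DRS,QY} treat more general Lagrangians, degenerating surfaces, or finer expansions, but they concern annuli. To our knowledge, Theorem \ref{thm:yin} is still the best pointwise bound in the multiply connected case.

One would like the constant to depend on $N$ alone. We show that this is false in general, that it is true for homogeneous targets, and that it becomes true for all targets when the terms of $\tilde g_i$ are added in a different way.

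Our statements concern a single harmonic map $u:B\to N$. We assume that

(D1) $D_j=\bar B(x_j,r_j)$, $j=1,\cdots,l$, are closed disks contained in $\bar B_{1/2}$.

\noindent The disks may overlap. Put
\[
\Omega=B\setminus\bigcup_{j=1}^lD_j,\qquad E=\int_\Omega\abs{\nabla u}^2,\qquad m=l+1,
\]
and, for $p>0$,
\begin{equation}\label{eqn:W}
\rho_0=\frac1{1-\abs z^2},\qquad \rho_j=\frac{r_j}{\abs{z-x_j}^2-r_j^2},\qquad
W_p=\Big(\sum_{j=0}^l\rho_j^p\Big)^{1/p}.
\end{equation}
After a dilation, $\Omega_i(\delta)$ is such a domain for large $i$, and
\[
\tilde g_i\le\delta^2W_2^2\abs{dz}^2\le2\tilde g_i\qquad\text{on }\Omega_i(\delta/2).
\]
So Yin's metric corresponds to $p=2$. Here is our main theorem.

\begin{thm}\label{thm:main}
There are $\varepsilon_0(N)>0$ and a universal constant $C$ with the following property. If (D1) holds and $E\le\varepsilon_0$, then
\begin{equation}\label{eqn:main}
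\abs{\nabla u}\le C E^{1/2}\,W_{1/100}\qquad\text{on }\Omega .
\end{equation}
In particular, $\abs{\nabla u}\le Cm^{100}E^{1/2}W_2$ on $\Omega$.
\end{thm}

\begin{rem}
(1) For a sequence we get $\abs{\nabla u_i}_{\tilde g_i}\le Cm^{100}\delta^{-1}E^{1/2}$ on $\Omega_i(\delta/2)$, whatever the shape of the tree. This contains Theorem \ref{thm:yin}, because the (rescaled) maps converge smoothly on the rest of $\Omega_i(\delta)$.

(2) The proof uses only an inequality $\abs{\triangle u}\le A\abs{\nabla u}^2$ and a bound on the Hopf differential; see Theorem \ref{thm:general}. Hence it also applies to the critical points of the conformally invariant Lagrangians considered in \cite{DGR}.
\end{rem}

A universal constant is impossible for $p=2$, and in fact for every $p>2/3$.

\begin{thm}\label{thm:example}
There is a closed six-dimensional Riemannian manifold $N$ with the following property. For each $l\ge1$, there are conformal harmonic maps $u_i:B\to N$ of bounded energy, developing exactly $l$ separated bubbles with real centers, and points $z_i\to0$. For all $\delta\in(0,1)$ and $p>0$, the quantities $E$ and $W_p$ of $\Omega_i(\delta)$ satisfy, for large $i$,
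\[
E\le4\pi m\delta^2,\qquad
\abs{\nabla u_i(z_i)}\ge\tfrac16\,m^{\frac32-\frac1p}\,E^{1/2}\,W_p(z_i).
\]
\end{thm}

Thus the best constant for Yin's metric lies between $m/6$ and $Cm^{100}$. In two situations we find the optimal exponent. Both need the following separation, which always holds for $\Omega_i(\delta)$ when $i$ is large:

(D2) the disks $B(x_j,2r_j)$ are pairwise disjoint and contained in $B_{1/2}$.

\begin{thm}\label{thm:optimal}
Assume (D2), and let $\varepsilon_0(N)>0$ be sufficiently small.

(a) If $N$ is homogeneous and $E\le\varepsilon_0$, then $\abs{\nabla u}\le C(N)E^{1/2}W_2$ on $\Omega$.

(b) If $N$ is arbitrary, all $x_j$ are real and $E\le\varepsilon_0m^{-401}$, then, with a universal constant $C$,
\[
\abs{\nabla u}\le CE^{1/2}W_{2/3}\le CmE^{1/2}W_2\qquad\text{on }\Omega.
\]
\end{thm}

For $N=S^2$, part (a) is optimal for every configuration of disks (Remark \ref{rem:optimal}). Part (b) is optimal by Theorem \ref{thm:example}. For a sequence, its energy assumption only asks that $\delta$ be small.

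We do not determine the best exponent in \eqref{eqn:main} for general targets and general configurations. It lies between $1/100$ and $2/3$. We expect $2/3$, in view of (b) and of the Weierstrass data of minimal surfaces with catenoidal ends in \cite{KUY}.

Since \eqref{eqn:main} does not see the number of disks, it can be applied to finer and finer coverings of a singular set.

\begin{thm}\label{thm:remove}
Let $K$ be a relatively closed subset of $B$ with Hausdorff measure $\mathcal H^{1/100}(K)=0$. Let $u:B\setminus K\to N$ be a harmonic map of finite energy which is weakly conformal or, more generally, has bounded Hopf differential. Then $u$ extends to a smooth harmonic map on $B$.
\end{thm}

The removability theorems of \cite{SU,Mei} deal with points and with sets of capacity zero. Here $K$ may have positive capacity, in which case the assumption on the Hopf differential cannot be dropped.

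The proof of Theorem \ref{thm:main} needs no bubble tree. As in the proof of $\varepsilon$-regularity in \cite{Sch}, we look at a point where $\nabla u$ is largest compared with the weight, and we move this point to infinity. There $u$ is almost conformal, so it is enough to bound one directional derivative. Green's formula bounds the derivative normal to a line, and the flux of $u$ through a hole enters only after multiplication by the distance from the hole to the line. At most two clusters of holes carry more than a third of the weight, and we draw the line through them. The other holes are enclosed by short curves.

Section \ref{sec:neck} contains the basic facts about the neck domain and the example. Section \ref{sec:estimates} provides the lemmas just described. Theorems \ref{thm:main} and \ref{thm:optimal} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:remove} in Section \ref{sec:app}.

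\section{The neck domain and an example}\label{sec:neck}

\subsection{Conformal invariance and the Hopf differential}

Let $D$ be a closed round disk in the Riemann sphere $\Chat$, and let $\rho_D\abs{dz}$ be the complete conformal metric of curvature $-4$ on $\Chat\setminus D$. With $D_0=\Chat\setminus B$, the functions in \eqref{eqn:W} are $\rho_j=\rho_{D_j}$. In this way $W_p\abs{dz}$ is defined for any closed round disks $D_0,\cdots,D_l$ in $\Chat$, and it is invariant under M\"obius maps.

A harmonic map into $N$ satisfies
\begin{equation}\label{eqn:A}
\abs{\triangle u}\le A\abs{\nabla u}^2
\end{equation}
with $A=A(N)\ge1$, and its Hopf differential
\[
Q=\abs{u_x}^2-\abs{u_y}^2-2\ii\,u_x\cdot u_y
\]
is holomorphic. For any map, let $\sigma_1\ge\sigma_2$ be the singular values of $du$, and write $\norm{du}=\sigma_1$. Then
\begin{equation}\label{eqn:sv}
\abs{\nabla u}^2=\sigma_1^2+\sigma_2^2,\qquad \abs Q=\sigma_1^2-\sigma_2^2 .
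\end{equation}

\begin{lem}\label{lem:hopf}
Let $u:B\to N$ be harmonic, and let $a_0^2$ be its energy on $B\setminus\bar B_{1/2}$. Then $\abs Q\le6a_0^2\rho_0^2$ on $B$.
\end{lem}

\begin{proof}
For $\abs z\ge3/4$, the mean value property gives $\abs{Q(z)}\le a_0^2/(\pi(1-\abs z)^2)\le\frac4\pi a_0^2\rho_0^2$. By the maximum principle, $\abs Q\le\frac{16}\pi a_0^2$ on $B_{3/4}$.
\end{proof}

\subsection{An example with many bubbles}

We prove Theorem \ref{thm:example}. The ghost bubble will be a small copy of the Jorge--Meeks minimal surface \cite{JM} with $m$ ends. We close up its ends and then adjust the metric of the target.

{\bf Step 1: a minimal surface.} Let $\zeta=(z-\ii)/(z+\ii)$ and
\[
X=\operatorname{Re}\int\frac{\big(1-\zeta^{2m-2},\ \ii(1+\zeta^{2m-2}),\ 2\zeta^{m-1}\big)}{(\zeta^m-1)^2}\,d\zeta .
\]
The integrand is null and has no zeros on $\Chat$. Its poles are $\zeta_j=e^{2\pi\ii j/m}$, $j=0,\cdots,l$. They correspond to $z=\infty$ for $j=0$, and to $z=c_j:=-\cot(\pi j/m)$ for $j\ge1$. With $\zeta=\zeta_je^s$, the integrand is
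\[
\frac1{m^2}\Big[\frac{(\zeta_j-\bar\zeta_j,\ \ii(\zeta_j+\bar\zeta_j),\ 2)}{s^2}
-(m-1)\frac{(\zeta_j+\bar\zeta_j,\ \ii(\zeta_j-\bar\zeta_j),\ 0)}{s}+O(1)\Big]ds .
\]
The residues are real, so $X$ is a well defined conformal harmonic immersion of the punctured sphere into $\Real^3$. As $\abs{d\zeta/dz}=2/\abs{z+\ii}^2$, we have $\abs{\nabla X}^2=1/2$ at $z=\ii$.

At the ends we use the coordinates
\[
v_0=\frac z{m^2},\qquad v_j=\frac{1+c_j^2}{m^2(z-c_j)}\quad(j\ge1).
\]
The coefficient of $s^{-2}$ above is a null vector of length $\sqrt8/m^2$. Hence the leading term of $X$ at the $j$-th end is $I_jv_j$, for a linear isometric embedding $I_j:\C\to\Real^3$. Define
\[
Y=\Big(X,\ \sum_{j=0}^l\frac jm v_j\Big)\in\Real^3\times\C=\Real^5,\qquad
L_jw=\Big(I_jw,\ \frac jm w\Big).
\]
Then $Y$ is a conformal harmonic immersion. Near the $j$-th end, for some $q_j\in\Real^5$,
\begin{equation}\label{eqn:end}
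Y=L_jv_j+q_j\log\abs{v_j}+(\text{a smooth function of }1/v_j).
\end{equation}
The planes $P_j=L_j\C$ meet pairwise only at $0$. Indeed, $L_jw=L_kw'$ forces $\abs w=\abs{w'}$ and $j\abs w=k\abs{w'}$.

{\bf Step 2: closing the ends.} On $S^5=\Real^5\cup\set\infty$, fix a rotationally symmetric conformal metric $h_0$ that is Euclidean on the ball of radius $10$. Each $P_j\cup\set\infty$ is totally geodesic.

Let $t>0$ be small and $w_j=tv_j$. The disks $\set{\abs{w_j}\ge1/4}$ are then disjoint. Let $\chi$ be a cut-off function equal to $1$ near $[0,1]$ and to $0$ near $[2,\infty]$. Define $U_t:\Chat\to S^5$ by
\[
U_t=\begin{cases}
tY&\text{if }\abs{w_j}\le1\text{ for all }j,\\
L_jw_j+\chi(\abs{w_j})(tY-L_jw_j)&\text{if }\abs{w_j}\ge1 .
\end{cases}
\]
This map is conformal and harmonic outside the annuli $\set{1<\abs{w_j}<2}$. By \eqref{eqn:end}, as $t\to0$, we have $U_t-L_jw_j\to0$ uniformly on a fixed neighborhood of the $j$-th end, and smoothly in $w_j$ on $\set{1/4\le\abs{w_j}\le4}$. Away from the ends, $U_t\to0$ uniformly.

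For each $j$, write $w=w_j$ and consider
\[
(w,\xi)\mapsto U_t(w)+\xi,\qquad \tfrac12<\abs w<3,\quad \xi\in P_j^\perp,\quad\abs\xi<3\sigma .
\]
If $\sigma$ is small, and then $t$ is small, these maps are charts of $S^5$ with disjoint images. Since the planes meet only at $0$, the preimage of the $j$-th chart under $U_t$ is exactly $\set{1/2<\abs{w_j}<3}$.

We change the metric twice in each chart. Let $k_t$ be the trace-free part of $U_t^*h_0$ with respect to $\abs{dw}^2$, pulled back by $(w,\xi)\mapsto w$. Then $U_t$ is conformal for
\[
h_t'=h_0-\chi(\abs\xi/\sigma)k_t .
\]
Let $H_t(w)$ be its mean curvature vector for $h'_t$, that is, half the trace of the second fundamental form. Put
\[
f_t=\chi(\abs\xi/\sigma)\,h'_t|_{U_t(w)}(H_t(w),\xi),\qquad h_t=e^{2f_t}h_t'.
\]
Along the surface, $f_t=0$ and $\nabla f_t=H_t$. So the mean curvature vector for $h_t$ is $H_t-(\nabla f_t)^\perp=0$. Both $k_t$ and $H_t$ are supported in $\set{1\le\abs w\le2}$ and tend to zero smoothly. We conclude that $U_t$ is a conformal harmonic map into $(S^5,h_t)$, and that $h_t\to h_0$ in $C^\infty$ as $t\to0$.

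{\bf Step 3: one target for all maps.} Let $l_k$ be a sequence taking every positive integer value infinitely often. Choose a convergent sequence $s_k\in S^1$ and smooth functions $\psi_k:S^1\to[0,1]$ with disjoint supports, such that $\psi_k=1$ near $s_k$. Let $h^{(k)}$ and $U^{(k)}$ be the metric and the map of Step 2 for $l=l_k$ and $t=t_k$. We take $t_k<1/k$ so small that $\psi_k(h^{(k)}-h_0)$ has $C^k$ norm at most $2^{-k}$. Then
\[
ds^2+h_0+\sum_k\psi_k(s)(h^{(k)}-h_0)
\]
is a smooth metric on $N=S^5\times S^1$. It is a product near each slice $s=s_k$, so every $(U^{(k)},s_k)$ is harmonic. (Non-analytic targets of a similar kind appear in \cite{Top}.)

{\bf Step 4: the lower bound.} Fix $l$. Let $u_i$ run through the maps $(U^{(k)},s_k)$ with $l_k=l$, regarded as functions of $w_0\in B$. We write $t$ for the corresponding parameter. Then
\[
w_j=\frac{\lambda_i^{(j)}}{w_0-x_i^{(j)}},\qquad x_i^{(j)}=\frac{tc_j}{m^2},\qquad
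\lambda_i^{(j)}=\frac{t^2(1+c_j^2)}{m^4}\qquad(j\ge1).
\]
By \eqref{eqn:end}, the energies are bounded, the weak limit is $L_0w_0$, and the bubbles are the spheres $P_j\cup\set\infty$, $j\ge1$. Moreover, $\Omega_i(\delta)=\set{\abs{w_j}<\delta\text{ for all }j}$, and
\[
E\to2\pi\delta^2\sum_{j=0}^l\big(1+j^2/m^2\big)<4\pi m\delta^2 .
\]
At the point $z_i=\ii t/m^2$ of the $w_0$-plane we have $|z_i-x_i^{(j)}|^2=\lambda_i^{(j)}$. Hence each of the $m$ densities $\rho_j(z_i)$ tends to $1/\delta$, and $W_p(z_i)\to m^{1/p}/\delta$. On the other hand,
\[
\abs{\nabla u_i(z_i)}=m^2\abs{\nabla Y(\ii)}\ge m^2/\sqrt2 .
\]
Since $\sqrt{8\pi}<6$, Theorem \ref{thm:example} follows. \qed

\section{Various preliminary estimates}\label{sec:estimates}

\subsection{The derivative normal to a line}

If $u$ is $C^1$ near $\infty\in\Chat$, there is a linear map $L:\Real^2\to\Real^n$ with
\begin{equation}\label{eqn:L}
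u(z)=u(\infty)+\frac{Lz}{\abs z^2}+o(\abs z^{-1}).
\end{equation}
This expansion may be differentiated once, and $L$ is unchanged by translations of $z$.

\begin{lem}\label{lem:green}
Let $U\subset\Chat$ be an open set containing $\infty$ and bounded by finitely many disjoint piecewise smooth Jordan curves $\Gamma$. Let $u$ be of class $W^{2,q}$, $q>2$, near $\bar U$. Let $\ell$ be a line with unit normal $\nu$, and choose any point $a_\Gamma\in\ell$ for each $\Gamma$. Then
\[
2\pi\abs{L\nu}\le\sum_\Gamma\int_\Gamma\abs{z-a_\Gamma}\,\norm{du}\,ds+\int_U\dist(z,\ell)\abs{\triangle u}.
\]
\end{lem}

\begin{proof}
We may assume that $\ell=\set{y=0}$. With $\mathbf n$ the outer normal,
\[
\int_{U\cap B_R}y\,\triangle u=\int_{\partial(U\cap B_R)}(y\,\partial_{\mathbf n}u-u\,\partial_{\mathbf n}y)\,ds .
\]
By \eqref{eqn:L}, the integral over $\partial B_R$ tends to $-2\pi L\ii$. On $\Gamma$, let $\tau=\ii\mathbf n$, so that $\partial_{\mathbf n}y=-\partial_\tau(x-a_\Gamma)$. Integration by parts along the closed curve $\Gamma$ turns its contribution into
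\[
\int_\Gamma du\big(y\,\mathbf n-(x-a_\Gamma)\tau\big)\,ds .
\]
The vector in the bracket has length $\abs{z-a_\Gamma}$.
\end{proof}

\subsection{The choice of the line}

For the rest of this section, $\theta$ is a probability measure on $\C$ with finite support. For $0\le t<1$, set
\[
R(z,t)=\min\set{r\ge0:\ \theta(\bar B(z,r))>t},\qquad
d_1=R(\cdot,\tfrac13),\qquad d_2=R(\cdot,\tfrac23).
\]
The functions $d_1\le d_2$ are $1$-Lipschitz and tend to infinity with $\abs z$. We place the origin at a minimum point of $d_2$. Two disks of mass larger than $2/3$ must meet, so
\begin{equation}\label{eqn:d2}
\abs z\le d_2(0)+d_2(z)\le2d_2(z).
\end{equation}

\begin{lem}\label{lem:line}
There is a line $\ell$ such that $\dist(z,\ell)\le3d_1(z)$ for all $z\in\C$.
\end{lem}

\begin{proof}
Each disk $K_z=\bar B(z,d_1(z))$ has mass larger than $1/3$. Let $y_1$ minimize $d_1$, and let $\mathcal Z=\set{z:K_z\cap K_{y_1}=\emptyset}$. If $z\notin\mathcal Z$, then $\abs{z-y_1}\le2d_1(z)$. If $\mathcal Z$ is empty, any line through $y_1$ will do.

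Otherwise, choose $y_2\in\mathcal Z$ with $d_1(y_2)\le2\inf_{\mathcal Z}d_1$. This is possible even if the infimum is zero, because then $\mathcal Z$ contains an atom of mass larger than $1/3$. For $z\in\mathcal Z$, the disks $K_z$, $K_{y_1}$, $K_{y_2}$ cannot be pairwise disjoint. So $K_z$ meets $K_{y_2}$, and $\abs{z-y_2}\le3d_1(z)$. Take the line through $y_1$ and $y_2$.
\end{proof}

\subsection{Short curves around the holes}

Fix
\[
p=\frac1{100},\qquad M=2^{50},\qquad \eta=\frac1M,
\]
and put
\[
\hat d=\max(d_2,M),\qquad V(z)=\Big(\int\abs{z-x}^{-2p}d\theta(x)\Big)^{1/p}.
\]
The next statement is a weighted form of Cartan's covering lemma \cite{Car}.

\begin{lem}\label{lem:cover}
There are finitely many open disks $O_k=B(z_k,R_k)$, whose boundaries cross transversally and have no triple points, such that
\begin{equation}\label{eqn:sum}
\sum_k\frac{R_k}{\hat d(z_k)}\le9\eta
\end{equation}
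and
\begin{equation}\label{eqn:good}
\theta(\bar B(z,r))\le\frac r{3\eta\,\hat d(z)}\qquad\text{for all }z\notin\bigcup_kO_k\text{ and }r>0.
\end{equation}
\end{lem}

\begin{proof}
Call $\bar B(z,r)$ bad if $0<r<3\eta\,\hat d(z)\theta(\bar B(z,r))$. A bad disk contains an atom $x$, so $r\le3\eta(\hat d(x)+r)$. Thus the radii of bad disks are bounded.

Choose bad disks $\bar B(z_k,s_k)$ one after another. Each is disjoint from the earlier ones, and its radius is larger than $2/3$ of the supremum of the radii available at that step. The process stops because there are finitely many atoms. By disjointness, $\sum s_k/\hat d(z_k)\le3\eta$.

Any bad disk $\bar B(z,r)$ meets a chosen one. For the first such $k$ we have $r<\frac32s_k$, and so $\abs{z-z_k}<\frac52s_k$. A generic choice of $R_k\in(\frac52s_k,3s_k)$ has all the required properties.
\end{proof}

The following estimate is the only place where the value of $p$ matters.

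\begin{lem}\label{lem:V}
At every point $z\notin\bigcup_kO_k$ with $d_2(z)\ge M$,
\[
V\le\frac{M^2}{d_2^2}\qquad\text{and}\qquad(3d_1+32\eta d_2)\,V\le\frac1{40\,\eta\,d_2}.
\]
\end{lem}

\begin{proof}
By \eqref{eqn:good}, $R(z,t)\ge3\eta d_2t$. In particular $d_1\ge\eta d_2$. Since $\eta^p=2^{-1/2}$, the number $\gamma=(d_1/d_2)^p$ lies in $[2^{-1/2},1]$. Splitting the integral at $1/3$ and $2/3$, we get
\[
V^p=\int_0^1R(z,t)^{-2p}dt\le\frac13\Big(\frac{(\eta d_2)^{-2p}}{1-2p}+d_1^{-2p}+d_2^{-2p}\Big).
\]
Hence $(d_2^2V)^p\le\frac13(3.041+\gamma^{-2})$, and therefore
\[
(\eta^2d_2^2V)^p\le\frac{5.041}6<0.85,\qquad
(\eta d_1d_2V)^p\le\frac{3.041\gamma+\gamma^{-1}}{3\sqrt2}\le\frac{4.041}{3\sqrt2}<0.953 .
\]
Here we used that $3.041\gamma+\gamma^{-1}$ increases on $[2^{-1/2},1]$. Both claims follow, because $0.85^{100}<10^{-6}$ and $0.953^{100}<0.0082$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

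\subsection{A conformally invariant form of the main theorem}

\begin{thm}\label{thm:general}
There are universal constants $\varepsilon_1>0$ and $C$ with the following property. Let $D_0,\cdots,D_l$ be closed round disks in $\Chat$, let $\Omega=\Chat\setminus\bigcup D_j$, and let $W=W_{1/100}$. Suppose that $u\in W^{2,q}_{loc}(\Omega,\Real^n)$, $q>2$, and the numbers $A\ge0$, $E>0$ satisfy

(A1) $\abs{\triangle u}\le A\abs{\nabla u}^2$ on $\Omega$;

(A2) $\int_\Omega\abs{\nabla u}^2\le E$ and $A^2E\le\varepsilon_1$;

(A3) $\abs Q\le EW^2$ on $\Omega$.

\noindent Then $\abs{\nabla u}\le CE^{1/2}W$ on $\Omega$.
\end{thm}

By \eqref{eqn:A} and Lemma \ref{lem:hopf}, Theorem \ref{thm:main} follows by taking $6E$ in place of $E$ and $\varepsilon_0=\varepsilon_1/(6A^2)$. Its last assertion holds because $W_{1/100}\le m^{100}W_2$.

\begin{proof}
{\bf Step 1: normalization.} Enlarging the disks increases $W$ and preserves (A1)--(A3). It is enough to prove the estimate for slightly larger disks, so we may assume that $u$ is $C^1$ on $\bar\Omega$. Since $W$ blows up on $\partial\Omega$, the number
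\[
\Lambda=\max_\Omega\frac{\norm{du}}W
\]
is attained in $\Omega$. We may assume that $\Lambda>0$.

After a M\"obius map, the maximum point is $\infty$. Then $D_j=\bar B(x_j,r_j)$ for all $j=0,\cdots,l$. After a dilation, $\sum_jr_j^p=1$, so that $\abs z^2W\to1$ at infinity. The map $L$ in \eqref{eqn:L} therefore has operator norm $\Lambda$. By \eqref{eqn:sv} and (A3),
\begin{equation}\label{eqn:lower}
\abs{L\nu}\ge\Lambda-E^{1/2}\qquad\text{for every unit vector }\nu .
\end{equation}

We apply Section \ref{sec:estimates} to $\theta=\sum_jr_j^p\delta_{x_j}$, with the origin chosen as there. This gives a line $\ell$ and disks $O_k$. If $z\notin\bigcup O_k$, then \eqref{eqn:good} and $\eta\hat d\ge1$ give $r_j\le r_j^p\le\abs{z-x_j}/3$ for every $j$. Hence $z\in\Omega$, and
\begin{equation}\label{eqn:apriori}
\norm{du}\le\Lambda W\le\tfrac98\Lambda V\qquad\text{outside }\bigcup_kO_k .
\end{equation}

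{\bf Step 2: the domain of integration.} If $d_2(0)\ge M$, let $U=\Chat\setminus\bigcup\bar O_k$.

Suppose instead that $d_2(0)<M$. Then $\hat d\le4M$ on $\bar B_{3M}$. By \eqref{eqn:sum}, the disks $\bar O_k$ that meet $\bar B_{3M}$ have $\hat d(z_k)\le5M$, and their diameters add up to at most $90\eta M<M/2$. So the radii $s\in(2M,3M)$ for which $\partial B_s$ misses every $\bar O_k$ form a set of measure at least $M/2$. By Fubini's theorem and the Cauchy--Schwarz inequality, one of them satisfies
\[
\int_{\partial B_s}\abs{\nabla u}\le\frac2M(9\pi M^2E)^{1/2}\le11E^{1/2}.
\]
In this case let $U=\Chat\setminus(\bar B_s\cup\bigcup\bar O_k)$. Let $a$ be the point of $\ell$ nearest to the origin. Then $\abs a\le3d_1(0)\le3M$, and so
\begin{equation}\label{eqn:circle}
\frac1{2\pi}\int_{\partial B_s}\abs{z-a}\,\norm{du}\le11ME^{1/2}.
\end{equation}

In both cases $\hat d=d_2\ge M$ on $\bar U$; in the second case this follows from \eqref{eqn:d2}. Thus Lemma \ref{lem:V} applies on $\bar U$.

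{\bf Step 3: the other boundary curves.} Let $\Gamma$ run through the components of $\partial U$ that lie in $\bigcup\partial O_k$. On $\bar O_k$ we have $\hat d\ge(1-9\eta)\hat d(z_k)$. So \eqref{eqn:sum} gives
\begin{equation}\label{eqn:length}
\sum_\Gamma\int_\Gamma\frac{ds}{d_2}\le20\pi\eta .
\end{equation}
Any two points $z,z'\in\Gamma$ are joined by an arc with $\int ds/d_2\le10\pi\eta$. Since $d_2$ is $1$-Lipschitz,
\[
\abs{z-z'}\le(e^{10\pi\eta}-1)d_2(z)\le32\eta\,d_2(z).
\]
Let $a_\Gamma$ be the orthogonal projection onto $\ell$ of some point of $\Gamma$. By Lemma \ref{lem:line}, $\abs{z-a_\Gamma}\le3d_1(z)+32\eta d_2(z)$ on $\Gamma$. Now \eqref{eqn:apriori}, Lemma \ref{lem:V} and \eqref{eqn:length} give
\begin{equation}\label{eqn:curves}
\frac1{2\pi}\sum_\Gamma\int_\Gamma\abs{z-a_\Gamma}\,\norm{du}\,ds
\le\frac1{2\pi}\cdot\frac98\Lambda\cdot\frac{20\pi\eta}{40\eta}=\frac9{32}\Lambda .
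\end{equation}

{\bf Step 4: the nonlinear term.} By \eqref{eqn:apriori} and Lemma \ref{lem:V}, $\abs{\nabla u}^2\le3M^4\Lambda^2d_2^{-4}$ on $U$. For $T>0$, \eqref{eqn:d2} gives
\[
\int_{\set{d_2>T}}d_2^{-3}\le\int_\C\max(T,\abs z/2)^{-3}=\frac{12\pi}T .
\]
We use the energy where $d_2\le T$ and the pointwise bound where $d_2>T$. This yields
\[
\int_Ud_2\abs{\nabla u}^2\le\inf_{T>0}\Big(TE+\frac{36\pi M^4\Lambda^2}T\Big)\le22M^2E^{1/2}\Lambda .
\]
Take $\varepsilon_1=(110M^2)^{-2}$. Since $\dist(z,\ell)\le3d_2(z)$, (A1) and (A2) give
\begin{equation}\label{eqn:nonlinear}
\frac1{2\pi}\int_U\dist(z,\ell)\abs{\triangle u}\le11M^2AE^{1/2}\Lambda\le\frac\Lambda{10}.
\end{equation}

Finally, insert \eqref{eqn:lower}, \eqref{eqn:circle}, \eqref{eqn:curves} and \eqref{eqn:nonlinear} into Lemma \ref{lem:green}. We obtain
\[
\Lambda-E^{1/2}\le11ME^{1/2}+\frac9{32}\Lambda+\frac1{10}\Lambda .
\]
Hence $\Lambda\le20ME^{1/2}$, and $\abs{\nabla u}\le\sqrt2\Lambda W$ completes the proof.
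\end{proof}

\subsection{The optimal estimate for homogeneous targets}

In this subsection and the next we assume (D2) and $E>0$. Let $a_0$ be as in Lemma \ref{lem:hopf}. For $j\ge1$, let $a_j^2$ be the energy on $B(x_j,2r_j)\setminus D_j$. Then $\sum_{j\ge0} a_j^2\le E$. Put
\[
\Omega'=B_{3/4}\setminus\bigcup_j\bar B(x_j,\tfrac32r_j),\qquad
\Omega''=B_{7/8}\setminus\bigcup_j\bar B(x_j,\tfrac54r_j).
\]
Apply the case $l=0$ of Theorem \ref{thm:main}, which is the usual $\varepsilon$-regularity theorem, on $B(z,\dist(z,\partial\Omega))$. It shows that
\begin{equation}\label{eqn:collar}
\abs{\nabla u}\le Ca_j\rho_j\quad\text{on the component of }\Omega\setminus\Omega'\text{ adjacent to }D_j .
\end{equation}
So Theorem \ref{thm:optimal} has to be proved only on $\Omega'$.

For (a) we use the conservation law given by Killing fields, as in H\'elein \cite{Hel1}. Qian and Yin \cite{QY} used it to show that the flux through a single neck is of lower order.

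\begin{proof}[Proof of Theorem \ref{thm:optimal}(a)]
Here constants may depend on $N$. Choose finitely many Killing fields that span every tangent space, and extend them to smooth compactly supported vector fields on $\Real^n$. Let $Z$ be the matrix having these fields as rows. Then $\abs v\le C\abs{Z(y)v}$ for $v\in T_yN$. Also $\operatorname{div}(Z(u)\nabla u)=0$ on $B$. Hence there is a function $\beta$ on $B$ with
\[
Z(u)\nabla u=\nabla^\perp\beta=(-\beta_y,\beta_x).
\]

The set $S=\Omega\setminus\Omega''$ consists of $m$ annuli of fixed shapes. On each of them, cut off $u$ and $\beta$ to their mean values, and extend by constants over the disks $D_0,\cdots,D_l$. We get smooth functions $\tilde u,\tilde\beta$ on $\Chat$ that agree with $u,\beta$ on $\Omega''$. By the Poincar\'e inequality, their energies are at most $CE$.

Fix $z_0\in\Omega'$. From now on, derivatives, norms and areas refer to the coordinate $\zeta=1/(z-z_0)$ unless another variable is shown. We have
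\begin{equation}\label{eqn:area}
\abs S=\int_S\abs{z-z_0}^{-4}dx\,dy\le CW_2(z_0)^2 ,
\end{equation}
where $W_2$ is still the function in \eqref{eqn:W}. Put $J=Z(\tilde u)\nabla\tilde u$ and $f=J-\nabla^\perp\tilde\beta$. Then $f$ vanishes outside $S$, and $\norm f_2\le CE^{1/2}$. The gradients of $\tilde u$ and $\tilde\beta$ are $O(\abs\zeta^{-2})$, so they lie in $L^{4/3}(\C)$.

Let $\Pi=\nabla\triangle^{-1}\operatorname{div}$ be the projection onto gradients. Since $\Pi\nabla\tilde u=\nabla\tilde u$ and $\Pi J=\Pi f$,
\[
J=\Pi f+[Z(\tilde u),\Pi]\nabla\tilde u .
\]
The commutator theorem of \cite{CRW} states that $\norm{[b,\Pi]g}_{4/3}\le C\norm b_{BMO}\norm g_{4/3}$. Here $\norm{Z(\tilde u)}_{BMO}\le C\norm{\nabla\tilde u}_2\le CE^{1/2}$. Moreover, $\abs{\nabla\tilde u}\le C\abs J$ outside $S$. Using H\"older's inequality on $S$, we get
\[
\norm{\nabla\tilde u}_{4/3}\le CE^{1/2}\abs S^{1/4}+CE^{1/2}\norm{\nabla\tilde u}_{4/3}.
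\]
For small $\varepsilon_0$ the last term can be absorbed. By the Sobolev inequality,
\begin{equation}\label{eqn:43}
\norm{\tilde u-u(z_0)}_4+\norm{\nabla\tilde u}_{4/3}\le CE^{1/2}\abs S^{1/4}.
\end{equation}

Let $Z_0=Z(u(z_0))$ and $g=Z_0\tilde u-\ii\tilde\beta$. Then
\[
\partial_{\bar\zeta}g=(Z_0-Z(\tilde u))\partial_{\bar\zeta}\tilde u+\tfrac12(f_1+\ii f_2),\qquad
\partial_zg(z_0)=2Z_0\,\partial_zu(z_0).
\]
By Stokes' theorem, $\int_{\abs\zeta<R}\partial_{\bar\zeta}g\to\pi\,\partial_zg(z_0)$ as $R\to\infty$. Together with \eqref{eqn:43}, this gives
\[
\abs{\partial_zu(z_0)}\le C\norm{\tilde u-u(z_0)}_4\norm{\nabla\tilde u}_{4/3}+C\norm f_1\le CE^{1/2}\abs S^{1/2}.
\]
Now use \eqref{eqn:area}.
\end{proof}

\begin{rem}\label{rem:optimal}
Let $g=\gamma_0z+\sum_j\gamma_jr_j/(z-x_j)$ with $\sum_{j\ge0}\abs{\gamma_j}^2=1$. On $\Omega$, the sum is the Cauchy transform of $\sum_j\gamma_jr_j^{-1}1_{D_j}$. The Beurling transform is an isometry of $L^2$, so $\int_\Omega\abs{g'}^2\le C$. Given $z_0\in\Omega'$, we can choose the $\gamma_j$ so that
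\[
\abs{g'(z_0)}^2=1+\sum_jr_j^2\abs{z_0-x_j}^{-4}\ge W_2(z_0)^2/C .
\]
Thus small multiples of $g$, regarded as maps into $S^2$, attain the bound in (a) at $z_0$ up to a universal factor.
\end{rem}

\subsection{The optimal estimate for collinear bubbles}

When the centers are real, one line passes through all the holes. Theorem \ref{thm:main} is then needed only to control the nonlinear term.

\begin{proof}[Proof of Theorem \ref{thm:optimal}(b)]
Here $C$ is universal. By Theorem \ref{thm:main},
\begin{equation}\label{eqn:crude}
\abs{\nabla u}^2\le Cm^{200}E\Big(1+\sum_j\frac{r_j^2}{\abs{z-x_j}^4}\Big)\qquad\text{on }\Omega''.
\end{equation}
Put
\[
b_j=a_j+Am^{200}E\quad(j\ge0),\qquad \kappa(z)=b_0+\sum_{j=1}^l\frac{b_jr_j}{\abs{z-x_j}^2}.
\]
If $A^2\varepsilon_0\le1$, then $\sum b_j^2\le4E$.

{\bf Step 1: the real axis.} Let $t\in\overline{\Omega'}$ be real. Apply Lemma \ref{lem:green} to $\Omega''$ in the coordinate $1/(z-t)$, with $\ell=\Real$. Take $a_\Gamma=1/(x_j-t)$ for the circle around $x_j$, and $a_\Gamma=0$ for the outer circle. On the circle around $x_j$,
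\[
\Big|\frac1{z-t}-\frac1{x_j-t}\Big|\le\frac{Cr_j}{\abs{t-x_j}^2}.
\]
By \eqref{eqn:collar}, we obtain
\[
\abs{u_y(t)}\le C\kappa(t)+A\int_{\Omega''}\frac{\abs y}{\abs{z-t}^2}\abs{\nabla u}^2 .
\]
With $d=\abs{t-x_j}\ge r_j$, we have
\[
\int_{\abs{z-x_j}>r_j}\frac{\abs y}{\abs{z-t}^2}\,\frac{r_j^2}{\abs{z-x_j}^4}
\le\frac{Cr_j}{d^2}+\frac{Cr_j^2}{d^3}\le\frac{Cr_j}{d^2}.
\]
To see this, use $\abs y\le\abs{z-x_j}$ on $B(x_j,d/2)$ and $\abs y\le\abs{z-t}$ elsewhere. So \eqref{eqn:crude} gives $\abs{u_y(t)}\le C\kappa(t)$. Since $\abs{u_x}^2\le\abs{u_y}^2+\abs Q$, Lemma \ref{lem:hopf} yields $\abs{\nabla u(t)}\le C\kappa(t)$. Together with \eqref{eqn:collar}, this shows that
\begin{equation}\label{eqn:bdry}
\abs{\nabla u}\le C\kappa\qquad\text{on the boundary of }\Omega'_+=\Omega'\cap\set{y>0}.
\end{equation}

{\bf Step 2: a holomorphic frame.} We use a standard device (see Chapter 4 of \cite{Hel2}). By \eqref{eqn:A}, $\phi=\partial_zu$ satisfies $\partial_{\bar z}\phi=\mathcal A\phi$ on $\Omega'$, for a matrix function with $\abs{\mathcal A}\le A\abs\phi$. Extend $\mathcal A$ by zero. For all $z$ and $j$,
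\[
\int_{\abs{w-x_j}>r_j}\frac{r_j}{\abs{w-x_j}^2\abs{z-w}}\le C,
\]
where the integral is with respect to area in $w$. So \eqref{eqn:crude} implies
\[
\sup_z\int\frac{\abs{\mathcal A(w)}}{\abs{z-w}}\le CAm^{101}E^{1/2}\le1
\]
if $\varepsilon_0$ is small. By the contraction principle, the equation
\[
G(z)=I+\frac1\pi\int\frac{\mathcal A(w)G(w)}{z-w}
\]
has a continuous solution with $\abs{G-I}\le1/2$. It satisfies $\partial_{\bar z}G=\mathcal AG$, so $G^{-1}\phi$ is holomorphic on $\Omega'$.

{\bf Step 3: the maximum principle.} The polynomial $\kappa(t)\prod_j(t-x_j)^2$ has degree $2l$ and is positive on $\Real$. So it equals $\abs{P(t)}^2$ for a polynomial $P$ of degree $l$ whose zeros lie in $\set{y<0}$. Write
\[
F=\frac P{\prod_j(z-x_j)}=s_0+\sum_{j=1}^l\frac{s_j}{z-x_j}.
\]
Since $\abs F^2=\kappa$ on $\Real$, we have $\abs{s_0}^2=b_0$ and $\abs{s_j}^2=b_jr_j$.

On the upper half-plane, $\kappa/\abs F^2$ is a sum of squared moduli of bounded holomorphic functions, and its boundary value is $1$. Hence $\kappa\le\abs F^2$ there. By \eqref{eqn:bdry}, the holomorphic function $F^{-2}G^{-1}\phi$ is bounded by $C$ on $\partial\Omega'_+$, and therefore on $\Omega'_+$. By H\"older's inequality, on $\Omega'_+$,
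\[
\abs{\nabla u}\le C\abs F^2\le C\Big(\sum_{j=0}^l(b_j\rho_j)^{1/2}\Big)^2
\le C\Big(\sum_{j=0}^lb_j^2\Big)^{1/2}W_{2/3}\le CE^{1/2}W_{2/3}.
\]
The lower half of $\Omega'$ is treated in the same way. Finally, $W_{2/3}\le mW_2$.
\end{proof}

\section{An application}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:remove}]
Let $x\in K$, and let $D=B(x,r)$ be a small disk with $\bar D\subset B$. Put
\[
E=\int_{D\setminus K}\abs{\nabla u}^2+r^2(1+\sup\abs Q).
\]
For small $r$ we have $A^2E\le\varepsilon_1$. Let $D_0=\Chat\setminus D$. Its density is $\rho_0=r/(r^2-\abs{z-x}^2)\ge1/r$, so $\abs Q\le E\rho_0^2$.

Given $\epsilon>0$, cover the compact set $K\cap\bar D$ by finitely many closed disks $D_1,\cdots,D_l$, each meeting $K$, with $\sum r_j^{1/100}<\epsilon$. Theorem \ref{thm:general} applies to $D_0,\cdots,D_l$. For a fixed $z\in D\setminus K$, we have $\sum_{j\ge1}\rho_j(z)^{1/100}\to0$ as $\epsilon\to0$. The constant in Theorem \ref{thm:general} does not depend on the covering, so
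\[
\abs{\nabla u}\le CE^{1/2}\rho_0\qquad\text{on }D\setminus K .
\]

Since $\mathcal H^1(K)=0$, almost every line parallel to a coordinate axis misses $K$. Thus $u\in W^{1,\infty}_{loc}(D)$. For the same reason, there are cut-off functions with values in $[0,1]$ that vanish near $K\cap\bar D$ and converge to $1$ in $W^{1,1}(D)$. Multiplying test functions by them, we see that $u$ is weakly harmonic on $D$. A Lipschitz weakly harmonic map is smooth.
\end{proof}

\begin{rem}
There are compact sets $K\subset B$ of Hausdorff dimension zero and positive logarithmic capacity. The equilibrium potential $v$ of such a set is harmonic off $K$ and has finite energy on $B$, but it is not harmonic on $B$. By the last paragraph of the proof, its gradient is unbounded near $K$. If $\gamma$ is a unit speed geodesic of $N$, then $\gamma\circ v$ is a harmonic map of finite energy on $B\setminus K$ with no smooth extension. So Theorem \ref{thm:remove} fails without the assumption on the Hopf differential.
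\end{rem}

\end{document}
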